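# Rogue waves on zero background in the (2+1)-dimensional KdV equation and their optimal localization

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct rogue waves of the (2+1)-dimensional KdV equation in which the physical field and its potential both vanish in every direction of space-time, and we determine the optimal spatial decay of such waves. A rogue wave with $|u|\le C/(1+|x|^\lambda+|y|^\mu)$ for all times exists if and only if $1/\lambda+1/\mu\ge1$. On the critical curve our solutions are given by explicit lacunary series and decay at least as fast as $|t|^{-\lambda/3}$. We also give a hierarchy of rogue waves in elementary closed form. Every algebraic rate of decay in time can be reached, whereas exponential localization in space-time is impossible.

**Keywords:** Rogue wave; zero background; Moutard transformation; optimal decay; (2+1)-dimensional KdV equation

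**PACS numbers:** 05.45.Yv, 02.30.Jr, 02.30.Ik

---

A rogue wave (RW) is a large excitation confined to a limited region of space and a limited interval of time. Its standard model is the Peregrine solution of the nonlinear Schrödinger equation, which grows out of a plane wave and returns to it [1,2].

In two space dimensions no supporting wave is needed. Guo et al. [3] found rational RWs on zero background for the Davey–Stewartson II equation. Space-time localized waves have also been obtained variationally for semilinear wave equations with variable coefficients [4]. Here we consider the (2+1)-dimensional KdV equation of Boiti, Leon, Manna and Pempinelli [5],

$$u_t+u_{xxx}-3(uv)_x=0,\qquad u_x=v_y, \tag{1}$$

also called the asymmetric Nizhnik–Novikov–Veselov system. Its dromions are driven by line solitons of the potential $v$ [6]. Its variable-separation solutions contain an arbitrary function of $(x,t)$ and include short-lived "instantons", but a general choice of that function leaves a $y$-independent driving term in $v$ [7,8]. Rational and semi-rational lumps and RWs of (1) and of its symmetric version are studied in [9,10].

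Zhang, Jin and Zhang [11] posed the problem of RWs on zero background for (1), with exponential or algebraic decay, and proposed a self-mapping transformation to produce them. Their potential grows linearly in $x$. Moreover, as shown below, their transformation does not preserve (1). We solve the problem with both fields on zero background, and find the limit of spatial localization.

Throughout, a **RW on zero background** is a smooth real solution of (1) on $\mathbb R^3$ with $u\not\equiv0$ and

$$u,\ v,\ v_x\to0\qquad\text{as }|x|+|y|+|t|\to\infty. \tag{2}$$

The letters $c,C$ denote positive constants that may change from line to line. Our main result is the following.

**Theorem 1.** *Let $\lambda,\mu>1$ and $1/\lambda+1/\mu=1$.*

*(a) Equation (1) has a RW on zero background such that*

$$|u|\le CR^{-\lambda},\quad |v|\le CR^{-2},\quad |v_x|\le CR^{-3},\qquad R=1+|x|+|y|^{\mu/\lambda}+|t|^{1/3}. \tag{3}$$

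*(b) No RW on zero background satisfies*

$$\sup_t|u(x,y,t)|=o\!\left(\frac1{|x|^\lambda+|y|^\mu}\right)\qquad\text{as }|x|+|y|\to\infty. \tag{4}$$

For arbitrary $\lambda,\mu>0$, put $\gamma=1/\lambda+1/\mu$ and apply the theorem to the pair $(\gamma\lambda,\gamma\mu)$. It follows that *a RW on zero background with $|u|\le C/(1+|x|^\lambda+|y|^\mu)$ exists if and only if $1/\lambda+1/\mu\ge1$.* In particular, the best isotropic decay that holds uniformly in time is $1/(x^2+y^2)$.

Integrating (3) gives $\iint u^2\,dx\,dy\le C(1+|t|)^{-\lambda/3}$. These waves therefore differ from focusing linear wave packets, whose $L^2$ norm is constant. Their height is arbitrary, because (1) is invariant under $(u,v)\mapsto(\kappa u,\kappa^2v)(\kappa x,y,\kappa^3t)$ for constant $\kappa>0$.

We know of no earlier solutions of (1) with these properties. The closest analogues of (b) known to us are the theorems of Novikov and Kazeykina on the absence of strongly localized travelling waves of the Novikov–Veselov equation [12,13]. Part (b) allows any time dependence and uses no scattering theory.

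We begin with the transformation of [11, Eqs. (6), (8), (9)]. Given a solution $(U,V)(\xi,\eta,\tau)$ of (1) and a function $\kappa(t)>0$, it sets

$$u=\kappa^2U,\quad v=\kappa^2V+\frac{\kappa_tx+\omega_t}{3\kappa},\qquad \xi=\kappa x+\omega(t),\quad \eta=\kappa y+\upsilon(t),\quad \tau_t=\kappa^3.$$

Substitution gives

$$u_t+u_{xxx}-3(uv)_x=\kappa\kappa_tU+\kappa^2(\kappa_ty+\upsilon_t)U_\eta=\kappa\,\partial_y\big[(\kappa_ty+\upsilon_t)U\big].$$

At a time when $\kappa_t\ne0$, the last bracket vanishes for one value of $y$. For smooth $U$ it can therefore be independent of $y$ only if $U\equiv0$ at that time. The map becomes a true symmetry if one takes $u=\kappa U$ and $\eta=y$ instead, but the term in $v$ that grows with $x$ remains. A different construction is needed.

Let $L=\partial_t+\partial_x^3$, and let $p(x,t)$ and $q(x,t)$ be real solutions of the Airy equation $Lp=Lq=0$. Put $J=p_xq_{xx}-q_xp_{xx}$ and define $\Omega=\Omega[p,q]$ by

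$$\Omega_x=pq_x-qp_x,\qquad \Omega_t=qp_{xxx}-pq_{xxx}+2J,\qquad \Omega(0,0)=0. \tag{5}$$

Cross-differentiation shows that these equations are compatible. The next lemma is a form of the classical twice-iterated Moutard transformation [14]. Taimanov and Tsarev [15] used its elliptic version to obtain nonsingular decaying potentials. We include a direct check.

**Lemma 1.** *Let $A,B_1,B_2$ be smooth functions of $y$ with $A'=B_1'B_2-B_1B_2'$. Wherever $f=\Omega+A+B_1p+B_2q$ is positive, equation (1) is solved by*

$$u=-2(\ln f)_{xy},\qquad v=-2(\ln f)_{xx}. \tag{6}$$

*Proof.* Clearly $u_x=v_y$. Introduce the antisymmetric form
$$\mathcal B(g,h)=hLg-gLh-3g_{xx}h_x+3g_xh_{xx}.$$
For $w=2\ln f$ one has Hirota's identity
$$w_{yt}+w_{xxxy}+3w_{xx}w_{xy}=2\mathcal B(f_y,f)/f^2.$$
The $x$-derivative of the left side is $-[u_t+u_{xxx}-3(uv)_x]$. From (5) we find $L\Omega=3J$, and hence
$$\mathcal B(p,q)=3J,\qquad \mathcal B(1,\Omega)=-3J,\qquad \mathcal B(1,p)=\mathcal B(1,q)=\mathcal B(p,\Omega)=\mathcal B(q,\Omega)=0.$$
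Thus $\mathcal B(f_y,f)=3J(B_1'B_2-B_1B_2'-A')=0$. ∎

The difficulty is to choose $p,q$ so that $\Omega\to+\infty$ in every direction of the $(x,t)$-plane. Our device is to let $p$ and $q$ oscillate in quadrature. One carrier wave number then makes $\Omega$ grow away from a line that moves with the group velocity. A second carrier, with a different group velocity, supplies growth along that line.

In all our RWs, $f\to\infty$ as $x\to\pm\infty$. Hence $\ln f$ is not affine in $x$, and $v\not\equiv0$. Once (2) is verified, it follows that $u_x=v_y\not\equiv0$, so the solutions are nontrivial.

We first construct RWs in closed form. Let $\theta_k=kx+k^3t$ and $Z_k=x+3k^2t$. For an integer $n\ge0$ put

$$p=\sum_{k=1,2}\operatorname{Re}\,(-i\partial_k)^ne^{i\theta_k},\qquad q=\sum_{k=1,2}\operatorname{Im}\,(-i\partial_k)^{n+1}e^{i\theta_k}. \tag{7}$$

Derivatives with respect to the spectral parameter are familiar from positons [16] and from [3].

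**Theorem 2.** *Let $\sigma(y)$ be smooth, with $\sigma'$ bounded and $|\sigma|\to\infty$ as $|y|\to\infty$. Take $p,q$ from (7) and*

$$f=A_0+\Omega+\frac{\sigma^{4n+4}}{2n+2}+\sigma^{2n+3}p+\sigma^{2n+1}q. \tag{8}$$

*For every sufficiently large constant $A_0$, formula (6) is a RW on zero background, and*

$$|u|\le C|\sigma'|\sigma^{2n}S^{-n-1},\qquad |v|+|v_x|\le CS^{-1/2},\qquad S=1+|x|+|t|+\sigma^2. \tag{9}$$

*Proof.* The condition of Lemma 1 holds, since both sides equal $2\sigma^{4n+3}\sigma'$.

The function $(-i\partial_k)^ne^{i\theta_k}$ is $e^{i\theta_k}$ times a polynomial in $(x,t)$ with leading part $Z_k^n$. Therefore
$$d\Omega=\sum_\phi e^{i\phi}(a_\phi\,dx+b_\phi\,dt),\qquad \phi\in\{0,\ \pm2\theta_1,\ \pm2\theta_2,\ \pm\theta_1\pm\theta_2\},$$
where $a_\phi,b_\phi$ are polynomials of degree at most $2n+1$. Distinct exponentials are linearly independent over the polynomials, so each summand is closed.

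For $\phi\ne0$ we have $\phi_x\neq0$, so $\partial_x+i\phi_x$ is invertible on polynomials and preserves their degree. That summand thus has the primitive $e^{i\phi}(\partial_x+i\phi_x)^{-1}a_\phi$. By (5), the summand with $\phi=0$ has leading part $\sum_kkZ_k^{2n+1}(dx+3k^2dt)$. Since $p=O(S^n)$ and $q=O(S^{n+1})$, we obtain

$$f=A_0+\frac{Z_1^{2n+2}+2Z_2^{2n+2}+\sigma^{4n+4}}{2n+2}+O(S^{2n+3/2}).$$

The linear forms $Z_1,Z_2$ are independent, so $f\ge cS^{2n+2}$ for large $A_0$. Differentiating (8) gives
$$\partial_x^rf=O(S^{2n+3/2})\quad(r\ge1),\qquad f_y=O(|\sigma'|\sigma^{2n}S^{n+3/2}),\qquad f_{xy}=O(|\sigma'|\sigma^{2n}S^{n+1}).$$
Inserting these bounds into (6) proves (9), which implies (2). ∎

Three choices of $\sigma$ are worth recording.

| $\sigma(y)$ | Order | Bound on $\lvert u\rvert$ |
|---|---|---|
| $y$ | $n\ge0$ | $C(1+\lvert x\rvert+y^2+\lvert t\rvert)^{-1}$ |
| $(1+y^2)^{1/4}$ | $n\ge1$ | $C(1+\lvert x\rvert+\lvert y\rvert+\lvert t\rvert)^{-3/2}$ |
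| $(1+y^2)^{1/(4n+2)}$ | $n\ge0$ | $C(1+\lvert x\rvert+\lvert y\rvert^{2/(2n+1)}+\lvert t\rvert)^{-n-1}$ |

In each case $\iint u^2\,dx\,dy\to0$ as $t\to\pm\infty$.

The fundamental member has $n=0$ and $\sigma=y$. With $\theta_1=x+t$, $\theta_2=2x+8t$, $Z_1=x+3t$ and $Z_2=x+12t$, it is given by (6) and

$$\begin{aligned}
f={}&60+\tfrac12Z_1^2+Z_2^2+\tfrac12y^4+y^3(\cos\theta_1+\cos\theta_2)+y(Z_1\sin\theta_1+Z_2\sin\theta_2)\\
&+\tfrac32(Z_1+Z_2)\sin(\theta_2-\theta_1)+\tfrac16(Z_2-Z_1)\sin(\theta_1+\theta_2)\\
&+3\cos(\theta_2-\theta_1)-\tfrac13\cos(\theta_1+\theta_2)-\tfrac14\cos2\theta_1-\tfrac18\cos2\theta_2 .
\end{aligned} \tag{10}$$

The constant 60 is large enough. Indeed, minimizing over $|Z_1|$ and $|Z_2|$ gives
$$f\ge56+\tfrac12y^4-2|y|^3-\tfrac34\left(|y|+\tfrac53\right)^2>0.$$

We then construct the RWs with optimal localization. The two carriers are replaced by a lacunary sequence of wave packets, as in the Weierstrass function. The wave numbers tend to zero, so each $x$-derivative now improves the decay.

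**Lemma 2.** *Let $\alpha>3$ and $\rho=|x|+|t|^{1/3}$. There are real-analytic real solutions $p,q$ of the Airy equation, and a constant $A_0$, such that*

$$|\partial_x^rp|+|\partial_x^rq|\le C(1+\rho)^{\alpha-r}\quad(0\le r\le3),\qquad A_0+\Omega[p,q]\ge c(1+\rho)^{2\alpha}. \tag{11}$$

*Proof. Step 1: one packet.* Fix an integer $m>\alpha$ and consider the trigonometric polynomials
$$g(z)=(1-\cos z)^{2m}=\sum_ng_ne^{inz},\qquad h(z)=g(z)\sin z=\sum_nh_ne^{inz}.$$
Both vanish to order at least $4m$ at $z=0$. Hence $\sum g_n\Pi(n)=\sum h_n\Pi(n)=0$ for every polynomial $\Pi$ of degree less than $4m$.

For $N\ge1$, to be fixed later, define the Airy solutions
$$P=\operatorname{Re}\sum_ng_ne^{i\theta_{N+n}},\qquad Q=\operatorname{Im}\sum_nh_ne^{i\theta_{N+n}}.$$
We regard them as functions of $x$ and $T=N^2t$. Then

$$N^{-r}\partial_x^rP=\operatorname{Re}\Big[i^re^{iN(x+T)}\sum_ng_n\Big(1+\frac nN\Big)^re^{i[nx+(3n+3n^2/N+n^3/N^2)T]}\Big],$$

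and similarly for $Q$. Let $r\le3$. In the inner sum, each Taylor coefficient of total degree less than $m$ in $(x,T)$ has the form $\sum g_n\Pi(n)$ with $\deg\Pi\le3m$. It therefore vanishes. Consequently

$$|\partial_x^rP|+|\partial_x^rQ|\le CN^r\min(1,|x|+|T|)^m, \tag{12}$$

with $C$ independent of $N$. The same formula shows that, on compact sets of $(x,T)$,

$$\begin{aligned}
N^{-r}\partial_x^rP&=g(x+3T)\cos\big(N(x+T)+r\pi/2\big)+O(1/N),\\
N^{-r}\partial_x^rQ&=h(x+3T)\sin\big(N(x+T)+r\pi/2\big)+O(1/N).
\end{aligned} \tag{13}$$

*Step 2: the series.* For $j\in\mathbb Z$ let $P_j(x,T)=P(2^{-j}x,8^{-j}T)$, and define $Q_j$ likewise. These are again Airy solutions. Set

$$p=\sum_{j\ge0}2^{j\alpha}P_j,\qquad q=\sum_{j\ge0}2^{j\alpha}Q_j. \tag{14}$$

The functions $P,Q$ are entire and vanish to order at least $m>\alpha$ at the origin. The series therefore converge locally uniformly on $\mathbb C^2$ and can be differentiated termwise. Put $\varrho=|x|+|T|^{1/3}$. Since $r<\alpha<m$, (12) gives
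$$|\partial_x^rp|+|\partial_x^rq|\le CN^r\sum_{j\ge0}2^{j(\alpha-r)}\min(1,2^{-j}\varrho)^m\le CN^r(1+\varrho)^{\alpha-r}.$$
For fixed $N$, the quantities $\varrho$ and $\rho$ are comparable. This proves the first part of (11).

*Step 3: interactions.* Let $\Omega_{jl}=N^{-1}\Omega[P_j,Q_l]$ and $D=\{\varrho\le1\}$. Put $b_j=8^{-j}$ for $j\le0$ and $b_j=2^{-jm}$ for $j>0$. By (5), (12) and $\partial_T=N^{-2}\partial_t$, both $\partial_x\Omega_{jl}$ and $\partial_T\Omega_{jl}$ are bounded on $D$ by $Cb_jb_l$. Integrating along the path $(0,0)\to(0,T)\to(x,T)$ yields

$$\sup_D|\Omega_{jl}|\le Cb_jb_l, \tag{15}$$

with $C$ independent of $N,j,l$. Note that $\sum_{j\in\mathbb Z}2^{j\alpha}b_j<\infty$, because $3<\alpha<m$.

Now fix $j,l$ and let $N\to\infty$. Write $\phi_j=2^{-j}x+8^{-j}T$. By (13), the first derivatives of $\Omega_{jl}$ are, up to $O(1/N)$, finite sums of terms $a(x,T)e^{iN(\pm\phi_j\pm\phi_l)}$, with smooth amplitudes $a$ independent of $N$.

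If $j\ne l$, each phase has nonzero derivative in both $x$ and $T$. Integration by parts along the same path then gives $\Omega_{jl}\to0$ uniformly on $D$.

If $j=l=0$, the leading oscillations cancel, and (5) gives
$$\partial_x\Omega_{00}=(gh)(x+3T)+O(1/N),\qquad \partial_T\Omega_{00}=3(gh)(x+3T)+O(1/N)$$
on compact sets. Formula (5) also has the scaling property
$$\Omega_{j+d,l+d}(2^dx,8^dT)=\Omega_{jl}(x,T).$$
Hence, uniformly on $D$,
$$\Omega_{jj}\to F(2^{-j}x+3\cdot8^{-j}T),\qquad F(z)=\int_0^zgh=\frac{(1-\cos z)^{4m+1}}{4m+1}\ge0.$$
Denote the limit of $\Omega_{jl}$ by $\Omega_{jl}^\infty$. By (15) and dominated convergence,
$$\delta_N:=\sum_{j,l\in\mathbb Z}2^{(j+l)\alpha}\sup_D|\Omega_{jl}-\Omega^\infty_{jl}|\longrightarrow0 .$$

*Step 4: positivity at all large scales.* For every integer $d\ge0$ and every $(x,T)\in D$, the scaling property gives

$$\frac{\Omega[p,q](2^dx,8^dT)}{N\,4^{d\alpha}}=\sum_{j,l\ge-d}2^{(j+l)\alpha}\Omega_{jl}(x,T)\ge F(x+3T)+F\Big(\frac x2+\frac{3T}8\Big)-\delta_N.$$

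On the compact set $1/2\le\varrho\le1$, the two arguments of $F$ lie in $[-3,3]$ and do not vanish together. The sum of the two $F$-terms therefore has a positive minimum there, independent of $N$ and $d$. Fix $N$ so that $\delta_N$ is less than half of this minimum. Then $\Omega[p,q]\ge c\varrho^{2\alpha}$ whenever $\varrho\ge1/2$, and (11) follows for large $A_0$. ∎

*Proof of Theorem 1(a).* Take $\alpha>\max(3,\lambda-1)$, and $p,q,A_0$ from Lemma 2. Since $\mu/\lambda=\mu-1=1/(\lambda-1)$, the function $s(y)=(1+y^2)^{(\mu-1)/2}$ satisfies
$$|s'|/s\le Cs^{1-\lambda},$$
and $s+\rho$ is comparable to $R$. For $\varepsilon>0$ and $\beta=2\alpha/\varepsilon^2$ put

$$f=A_0+\Omega+s^{2\alpha}+\varepsilon s^\alpha\big[p\sin(\beta\ln s)+q\cos(\beta\ln s)\big]. \tag{16}$$

Lemma 1 applies, because $B_1'B_2-B_1B_2'=\varepsilon^2\beta s^{2\alpha-1}s'=(s^{2\alpha})'$.

The last term of (16) is bounded in modulus by $C\varepsilon s^\alpha(1+\rho)^\alpha$, with $C$ independent of $\varepsilon$. By (11) we can thus fix $\varepsilon$ so small that $f\ge cR^{2\alpha}$. From (5) and (11) we also have
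$$|\partial_x^rf|\le CR^{2\alpha-r}\quad(r=1,2,3),\qquad |\partial_x^rf_y|\le C\frac{|s'|}{s}s^\alpha R^{\alpha-r}\quad(r=0,1).$$
Formula (6) now gives $|v|\le CR^{-2}$, $|v_x|\le CR^{-3}$ and
$$|u|\le Cs^{\alpha+1-\lambda}R^{-\alpha-1}\le CR^{-\lambda}.\qquad∎$$

Next we show that this localization cannot be improved. Define
$$E(x,y)=\sup_t|u|,\qquad e(y)=\int_{\mathbb R}E(x,y)\,dx,\qquad v^*(y)=\sup_{x,t}|v|.$$
The following inequality says that the potential can become small only if the envelope $E$ has a large integral.

**Theorem 3.** *Let $(u,v)$ be a smooth solution of (1) on $\mathbb R^3$ with $v$ bounded and $v^*(y_0)>0$. There is $c>0$ such that, for all $y_1<y_0$,*

$$v^*(y_1)\ge c\exp\Big(-8\int_{y_1}^{y_0}e(y)\,dy\Big). \tag{17}$$

*Proof.* We may assume that the integral is finite. After a shift of time, $v(x_0,y_0,0)\ne0$ for some $x_0$. Fix a smooth function $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For $T\ge1$ let $\chi_T(t)=\chi(t/T)$, and put
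$$M(y)=\sup_x\|\chi_Tv(x,y,\cdot)\|_{L^2_t}\le2T^{1/2}v^*(y).$$

Fix $y$ with $e(y)<\infty$. The function $z=\chi_Tu$ satisfies
$$Lz=H_x+G,\qquad H=3\chi_Tuv,\qquad G=\chi_T'u.$$
We estimate $z_x$ by the argument behind the two-derivative smoothing estimate of Kenig, Ponce and Vega [17]. The unitary Fourier transform in $t$ gives
$$\hat z_{xxx}+i\nu\hat z=\hat H_x+\hat G,$$
where $\hat z,\hat H,\hat G$ are integrable in $x$ for each frequency $\nu$.

For $\nu\neq0$, the equation $\zeta^3=-i\nu$ has one imaginary root and one root on each side of the imaginary axis. A fundamental solution of $\partial_x^3+i\nu$ is
$$K(x)=\sum_{\operatorname{Re}\zeta\le0}\frac{e^{\zeta x}}{3\zeta^2}\quad(x>0),\qquad K(x)=-\sum_{\operatorname{Re}\zeta>0}\frac{e^{\zeta x}}{3\zeta^2}\quad(x<0).$$
It is of class $C^1$ and satisfies $|K^{(r)}|\le\frac23|\nu|^{(r-2)/3}$ for $r=0,1,2$.

The function $K'*\hat H+K*\hat G$ is bounded and tends to zero as $x\to-\infty$. Its difference from the integrable function $\hat z$ solves the homogeneous equation. This difference can contain no exponentially growing mode, and the behaviour at $-\infty$ excludes the oscillating mode. Hence $\hat z=K'*\hat H+K*\hat G$, and

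$$|\hat z_x(x,\nu)|\le\frac23\int\Big(|\hat H(x',\nu)|+|\nu|^{-1/3}|\hat G(x',\nu)|\Big)dx'. \tag{18}$$

We have $\|H(x',\cdot)\|_{L^2_t}\le3E(x',y)M(y)$. We also have $|\hat G|\le CE$ and $\|G\|_{L^2_t}\le CT^{-1/2}E$. Splitting the frequency integral at $|\nu|=1/T$ gives
$$\big\||\nu|^{-1/3}\hat G(x',\cdot)\big\|_{L^2_\nu}\le CT^{-1/6}E(x',y).$$
Minkowski's inequality and Plancherel's theorem now turn (18) into
$$\sup_x\|\chi_Tu_x(x,y,\cdot)\|_{L^2_t}\le2e(y)\big(M(y)+c_0T^{-1/6}\big),$$
where $c_0$ depends only on $\chi$.

Since $v_y=u_x$, it follows that
$$M(y)\le M(y_1)+2\int_{y_1}^ye(y')\big(M(y')+c_0T^{-1/6}\big)dy'.$$
By Gronwall's inequality,

$$M(y_0)\le\big(2T^{1/2}v^*(y_1)+c_0T^{-1/6}\big)\exp\Big(2\int_{y_1}^{y_0}e\,dy\Big). \tag{19}$$

For all $T\ge1$, the left side is at least $m_0=\|v(x_0,y_0,\cdot)\|_{L^2(-1,1)}>0$. Letting $T\to\infty$ shows that $v^*(y_1)>0$. If $v^*(y_1)\le1$, choose $T=v^*(y_1)^{-3/2}$. The first factor on the right of (19) becomes $(2+c_0)v^*(y_1)^{1/4}$. This proves (17) with $c=\min\{1,m_0^4/(2+c_0)^4\}$, a value that also covers the case $v^*(y_1)>1$. ∎

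*Proof of Theorem 1(b).* Suppose that a RW on zero background satisfies (4). Then $v\not\equiv0$, since otherwise $u_x=0$ and (2) gives $u\equiv0$. The function $e$ is bounded. Because
$$\int_{\mathbb R}\frac{dx}{|x|^\lambda+|y|^\mu}=\frac{C}{|y|},$$
we have $e(y)=o(1/|y|)$. Theorem 3 then implies, for every $\delta>0$,

$$v^*(y)\ge c_\delta|y|^{-\delta}\qquad\text{as }y\to-\infty. \tag{20}$$

On the other hand, for $y\le-1$ and $\ell>0$, the equation $v_y=u_x$ and (2) give
$$\Big|\int_x^{x+\ell}v(x',y,t)\,dx'\Big|=\Big|\int_{-\infty}^y\big[u(x+\ell,y',t)-u(x,y',t)\big]dy'\Big|\le C|y|^{1-\mu}.$$
As $v_x$ is bounded, this yields $v^*(y)\le C(\ell^{-1}|y|^{1-\mu}+\ell)$. Taking $\ell=|y|^{(1-\mu)/2}$ gives $v^*(y)\le C|y|^{(1-\mu)/2}$, which contradicts (20). ∎

Finally we discuss decay in time. Theorems 1 and 2 reach every algebraic rate. The following energy estimate excludes exponential rates.

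**Proposition.** *Let $(u,v)$ be a RW on zero background. Fix $y$ and suppose that $I(t)=\int u^2dx$ is locally bounded, with $I(t_0)>0$. Then*

$$I(t)\ge I(t_0)\exp\Big(-3\Big|\int_{t_0}^t\sup_x|v_x(x,y,t')|\,dt'\Big|\Big). \tag{21}$$

*Proof.* Let a superscript $\epsilon$ denote mollification in $x$. Then
$$Lu^\epsilon=3(vu^\epsilon)_x+3\big[(vu)^\epsilon-vu^\epsilon\big]_x.$$
By Friedrichs' commutator lemma [18], the last term is bounded in $L^2_x$ by $C\|v_x\|_\infty\|u\|_2$ and tends to zero in $L^2_x$ for each $t$. Multiplying by $2u^\epsilon$, integrating and letting $\epsilon\to0$ gives $I'=3\int v_xu^2dx$ almost everywhere. This implies (21). ∎

By (2), the exponent in (21) is $o(|t|)$, so $I$ cannot decay exponentially. Moreover, if $I(t)\to0$, then $\sup_x|v_x|$ is not integrable in time. The bound $|v_x|\le C/|t|$ contained in (3) therefore cannot be replaced by $C|t|^{-1-\delta}$.

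The exponential localization sought in [11] is thus impossible on zero background. It does occur if the potential is only required to be bounded. Lemma 1 with $p=1$ and $B_2=0$ gives a solution of the variable-separation type [7,8],
$$f=1+\tanh y+\cosh(x-t)+\cosh(2x-8t).$$
Here $v$ is bounded and $|u|\le4\operatorname{sech}^2y/f\le Ce^{-c(|x|+|y|+|t|)}$. In agreement with Theorem 3, $v$ does not vanish as $y\to-\infty$.

In summary, the (2+1)-dimensional KdV equation has RWs in which both fields rise from zero and return to zero. We have given a closed-form hierarchy of them, beginning with (10), and shown that their spatial decay exponents fill exactly the region $1/\lambda+1/\mu\ge1$. Two questions on decay in time remain open: whether the exponent $\lambda/3$ for $u$ is optimal on the critical curve, and which rates between algebraic and exponential can occur.
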